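# A complete ergodicity criterion and optimal Wasserstein exponents for affine processes on positive semidefinite matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friesen, Jin, Kremer and Rüdiger proved that an affine process on the cone of positive semidefinite matrices is ergodic if it is subcritical and its state-independent jump measure has a logarithmic moment. We give a necessary and sufficient condition for ergodicity that covers every parameter set admissible in their sense, including critical and reducible ones. It consists of two spectral conditions, the logarithmic moment, and finitely many integral tests. Under their original hypotheses we obtain upper and lower bounds on the speed of convergence. We also prove exponential Wasserstein convergence for an arbitrary diffusion coefficient, with the optimal exponent.

## 1. Introduction and results

### 1.1 Setting

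Let $d\ge2$. Let $\mathbb S$ be the space of real symmetric $d\times d$ matrices, with $\langle x,y\rangle=\operatorname{tr}(xy)$ and Frobenius norm $|x|$. Let $\mathbb S^+$ be the positive semidefinite cone and $\preceq$ its order. As in [FJKR], parameters $(\alpha,b,B,m,\mu)$ are *admissible* if:

- $\alpha\succeq0$ and $b\succeq(d-1)\alpha$;
- $B:\mathbb S\to\mathbb S$ is linear, and $\langle Bx,u\rangle\ge0$ whenever $x,u\succeq0$ and $\langle x,u\rangle=0$;
- $m$ is a measure on $\mathbb S^+\setminus\{0\}$ with $\int(|\xi|\wedge1)\,m(d\xi)<\infty$;
- $\mu$ is an $\mathbb S^+$-valued measure on $\mathbb S^+\setminus\{0\}$ with $\int|\xi|\,\bar\mu(d\xi)<\infty$, where $\bar\mu=\operatorname{tr}\mu$.

Write $\mu(d\xi)=g(\xi)\bar\mu(d\xi)$ with $g(\xi)\succeq0$. "Almost every" refers to $\bar\mu$. Put

$$F(u)=\langle b,u\rangle+\int(1-e^{-\langle u,\xi\rangle})\,m(d\xi),\qquad R_0(u)=B^\top u+\int(1-e^{-\langle u,\xi\rangle})\,\mu(d\xi).$$

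By [CFMT] (see [FJKR, Theorem 2.1]) there is a unique conservative transition kernel $p_t$ on $\mathbb S^+$ with

$$\int e^{-\langle u,\xi\rangle}p_t(x,d\xi)=e^{-\phi_t(u)-\langle x,\psi_t(u)\rangle},\qquad x,u\succeq0. \tag{1}$$

Here $\psi_t$ is the semiflow on $\mathbb S^+$ of $\psi'=R_0(\psi)-2\psi\alpha\psi$, and $\phi_t(u)=\int_0^tF(\psi_s(u))\,ds$.

The process is *ergodic* if there is a probability measure $\pi$ such that $p_t(x,\cdot)\to\pi$ weakly for every $x$. Then $\pi$ is the unique invariant distribution.

For a Borel weight $0\le\sigma\le1$ define

$$J_\sigma x=\int\sigma(\xi)\,\xi\,\langle x,\mu(d\xi)\rangle,\qquad A_\sigma=B+J_\sigma .$$

We write $J_K,A_K$ when $\sigma=\mathbf 1_K$. The *effective drift* $A$ corresponds to $\sigma\equiv1$. Let $s(\cdot)$ denote the largest real part of an eigenvalue. The process is *subcritical* if $s(A)<0$. The logarithmic moment condition is

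$$\int_{|\xi|>1}\log|\xi|\,m(d\xi)<\infty. \tag{L}$$

### 1.2 Previously known results

The main theorem of [FJKR] (Theorem 2.5) says that subcriticality and (L) imply ergodicity. For subcritical processes, necessity of (L) is proved there only when $\alpha=0$ and $B+k\,\mathrm{Id}$ preserves $\mathbb S^+$ for some $k$ (Proposition 2.6). Exponential convergence in the Wasserstein distance $W_1$ is proved only when $\alpha=0$ (Theorem 2.9).

Friesen and Karbach [FK] obtained Wasserstein estimates on positive Hilbert–Schmidt operators, again for subcritical processes without diffusion. Mayerhofer, Stelzer and Vestweber [MSV] proved geometric ergodicity in total variation for subcritical processes, under additional irreducibility, aperiodicity and moment assumptions. Wasserstein ergodicity on $\mathbb R_+^m\times\mathbb R^n$ is treated in [FJR].

For branching processes with immigration, the one-type integral test is due to Foster and Williamson [FW] and Pinsky [P]. Kaplan [K] treated positively regular multitype Galton–Watson processes, and Szűcs [S] treated reducible subcritical ones. Horton et al. [H+] treat spatial processes with second moments under a Perron–Frobenius assumption. We know of no earlier version of the chain test below, even for Galton–Watson processes.

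### 1.3 The criterion

For a subspace $U\subset\mathbb R^d$ let $\mathbb S(U)=\{x\in\mathbb S:\operatorname{ran}x\subset U\}$ and $\mathbb S^+(U)=\mathbb S(U)\cap\mathbb S^+$. Let $P_U$ be the orthogonal projection onto $U$. Call $U$ *invariant* if $A\,\mathbb S(U)\subset\mathbb S(U)$.

In analogy with the Frobenius normal form, fix any maximal chain of invariant subspaces

$$0=U_0\subsetneq U_1\subsetneq\dots\subsetneq U_k=\mathbb R^d .$$

Put $P_j=P_{U_j}-P_{U_{j-1}}$ and define disjoint classes of jumps

$$K_j=\{\xi\in\mathbb S^+(U_j):\ \langle P_j,\xi\rangle>0,\ \langle P_j,g(\xi)\rangle>0\}.$$

Suppose that $s(B)<0$. Call $j$ *critical* if $s(A_{K_j})=0$; this forces $\bar\mu(K_j)>0$.

For critical $j$, let $Z_j$ be the largest invariant subspace annihilated by $g(\xi)$ for almost every $\xi\in K_j$. It exists because sums of invariant subspaces are invariant (Lemma 3). Informally, $\mathbb S^+(Z_j)$ consists of the states that can never lead to a jump of class $j$. With $\ell(z)=e^{-z}-1+z$, set

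$$v_j=P_{Z_j^\perp},\qquad F_j(r)=F(rv_j),\qquad \Psi_j(r)=\int_{K_j}\ell\big(r\langle P_j,\xi\rangle\big)\,\langle P_j,\mu(d\xi)\rangle .$$

Each $\Psi_j$ is an increasing convex bijection of $[0,\infty)$. For distinct critical $i,j$, write

$$j\to i\quad\text{if}\quad\int_{K_j}\langle v_i,\xi\rangle\,\bar\mu(d\xi)>0 .$$

This implies $i<j$ (Lemma 4), so there are only finitely many chains.

**Theorem 1.** *An affine process with admissible parameters is ergodic if and only if the following three conditions hold.*

1. *$s(B)<0$ and $s(A)\le0$.*
2. *Condition (L) holds.*
3. *For every chain $j_0\to j_1\to\dots\to j_n$ of critical indices, $n\ge0$,*

$$\int_0^1\frac{\big(F_{j_0}\circ\Psi_{j_0}^{-1}\circ\dots\circ\Psi_{j_{n-1}}^{-1}\big)(r)}{\Psi_{j_n}(r)}\,dr<\infty .$$

*For $n=0$ the numerator is $F_{j_0}(r)$. Moreover, (L) holds whenever an invariant distribution exists.*

If $s(A)<0$, condition 1 holds and there are no critical indices. So Theorem 1 contains [FJKR, Theorem 2.5] and its converse, with no extra assumption. It also shows that ergodicity does not depend on $\alpha$ once the other parameters are fixed.

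**Example.** Let $d=2$, $b\succ0$, $m=0$ and $Bx=-x+x_{22}E_{11}$, where $E_{ii}$ are the diagonal matrix units. Fix $a_1,a_2\in(0,1)$. Let jumps $zE_{ii}$, $z>1$, occur at rate $x_{ii}\,a_iz^{-2-a_i}dz$.

With $U_1=\mathbb Re_1$, both indices are critical and $2\to1$. Near $0$ we have $F_i(r)\asymp r$ and $\Psi_i(r)\asymp r^{1+a_i}$. Both one-class tests are passed, but the process is ergodic if and only if $a_1(1+a_2)<1$.

### 1.4 Rates

Let $d_{BL}(\nu,\nu')$ be the supremum of $|\nu(f)-\nu'(f)|$ over $1$-Lipschitz $f$ with $|f|\le1$. Define

$$H(r)=r\operatorname{tr}b+\int\log(1+r\operatorname{tr}\xi)\,m(d\xi).$$

This function is finite exactly when (L) holds, and then $H(0+)=0$.

**Theorem 2.** *Assume $\delta:=-s(A)>0$ and (L). For each $\gamma\in(0,\delta/2)$ there are $C,c,\kappa>0$ such that, for all $t\ge0$ and $x\succeq0$,*

$$d_{BL}(p_t(x,\cdot),\pi)\le C\big(|x|e^{-\gamma t}+H(e^{-\gamma t})\big),\qquad d_{BL}(p_t(0,\cdot),\pi)\ge c\,H(e^{-\kappa t}).$$

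*In particular, convergence in $d_{BL}$ is exponentially fast from every $x$ if and only if $\int_{|\xi|>1}|\xi|^p\,m(d\xi)<\infty$ for some $p>0$.*

**Theorem 3.** *Assume $\delta:=-s(A)>0$ and $\int|\xi|\,m(d\xi)<\infty$. Then*

$$W_1(p_t(x,\cdot),\pi)\le C_\gamma(1+|x|)e^{-\gamma t},\qquad t\ge0,\ x\succeq0, \tag{2}$$

*for every $\gamma\in(0,\delta/2)$. If $\alpha$ is invertible, (2) holds for every $\gamma\in(0,\delta)$.*

*Both thresholds are optimal. The bound (2) never holds with $\gamma>\delta$. For every singular $\alpha\ne0$ there is a Wishart process with diffusion coefficient $\alpha$ for which (2) fails for all $\gamma>\delta/2$.*

We make no claim at the endpoints $\gamma=\delta/2$ and $\gamma=\delta$.

**Remark.** Theorem 2.8 of the May 2019 version of [FJKR] asserts exponential convergence of Laplace transforms under (L) alone. Inequality (16) below shows that this fails when $m$ has no power moment at infinity. The proof of Lemma 5.1 there uses $\log(1+ac)\le Ca(1+\log(1+c))$, which is false for $a=1/c\to0$. We do not use that lemma.

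## 2. Removing the diffusion

Constants $c,C>0$ may change from line to line.

We use the following standard facts of Perron–Frobenius theory on cones (see [MSV, §2.1]). The semigroups $e^{tA_\sigma}$ and their adjoints preserve $\mathbb S^+$. They increase with $\sigma$, and hence so does $s(A_\sigma)$. The number $s(A_\sigma)$ is an eigenvalue of both $A_\sigma$ and $A_\sigma^\top$, with eigenvectors in $\mathbb S^+$.

We also use repeatedly that if $x,y\succeq0$ and $\operatorname{ran}x\subset\operatorname{ran}y$, then $x\preceq C_y|x|\,y$.

The function $F$ is order preserving and subadditive, and $F(\lambda u)\le\lambda F(u)$ for $\lambda\ge1$. Since $\frac z{1+z}\le1-e^{-z}\le\frac{2z}{1+z}$ for $z\ge0$,

$$H(r)\le\int_0^rF(aI)\,\frac{da}a\le2H(r). \tag{3}$$

**Lemma 1.** *The map $\psi_t$ is order preserving, and $\psi_t(\lambda u)\preceq\lambda\psi_t(u)$ for $\lambda\ge1$. Moreover $\psi_t(u)\preceq e^{tA^\top}u$, and $\psi_t(I)\succeq\frac12e^{-\kappa t}I$ for some $\kappa>0$.*

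*Proof.* By (1) and Hölder's inequality, $u\mapsto\phi_t(u)+n\langle x,\psi_t(u)\rangle$ is increasing, concave and zero at $0$. Divide by $n$ and let $n\to\infty$ to get the first two claims. The third follows from $\psi'\preceq A^\top\psi$ by variation of constants.

Choose $t_0>0$ with $\psi_t(I)\succeq I/2$ for $t\le t_0$. Then $\psi_t(aI)\succeq aI/2$ for $a\le1$ and $t\le t_0$. Iteration gives the last claim with $\kappa=(\log2)/t_0$. ∎

Let $\psi^0_t$ be the semiflow of $R_0$, that is, the case $\alpha=0$. It satisfies a comparison principle. If $z$ is a $C^1$ curve in $\mathbb S^+$ with $z'\succeq R_0(z)$, then $z(t)\succeq\psi_t^0(z(0))$, and the same holds with both inequalities reversed. This follows by Picard iteration, started at $z$, of the variation-of-constants formula, because $R_0-B^\top$ is Lipschitz and order preserving.

**Lemma 2.** *Fix $u\succ0$. The process is ergodic if and only if*

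$$\psi^0_t(u)\to0\qquad\text{and}\qquad\int_0^\infty F(\psi_t^0(u))\,dt<\infty. \tag{4}$$

*In that case $\pi$ has Laplace transform $e^{-\phi_\infty}$.*

*Proof.* By Lemma 1 we may take $u=I$.

If the process is ergodic, then $\phi_t(I)+\langle x,\psi_t(I)\rangle$ has a finite limit independent of $x$. Hence $\psi_t(I)\to0$ and $\phi_\infty(I)<\infty$.

Conversely, assume these two properties. Lemma 1 extends them from $I$ to every $v\succeq0$, and dominated convergence gives $\phi_\infty(v)\to0$ as $v\to0$. The continuity theorem for Laplace transforms gives ergodicity and the formula for $\pi$. Invariance follows from $\phi_\infty=\phi_t+\phi_\infty\circ\psi_t$.

It remains to compare $\psi_t=\psi_t(I)$ with $\psi_t^0=\psi_t^0(I)$. The comparison principle gives $\psi_t\preceq\psi_t^0$. For $v\succeq0$, since $\alpha\preceq b$,

$$v\alpha v=v^{1/2}(v^{1/2}\alpha v^{1/2})v^{1/2}\preceq\langle\alpha,v\rangle v\preceq F(v)\,v .$$

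Hence $z(t)=e^{2\phi_t(I)}\psi_t$ satisfies $z'\succeq e^{2\phi_t(I)}R_0(\psi_t)\succeq R_0(z)$. Therefore

$$\psi_t\preceq\psi_t^0\preceq e^{2\phi_t(I)}\psi_t,$$

which proves the equivalence. ∎

## 3. Proof of Theorem 1

### 3.1 Necessity of conditions 1 and 2

Let $\pi$ be any invariant distribution, with Laplace transform $\hat\pi$. By (1), $0<\hat\pi(I)\le e^{-\phi_t(I)}$ for all $t$. Lemma 1 and (3) give $H(1/2)\le\kappa\,\phi_\infty(I)<\infty$. This is (L).

Now suppose that the process is ergodic. If $s(B)\ge0$, a Perron eigenvector $v\succeq0$ of $B^\top$ satisfies $R_0(v)\succeq0$. Then $\psi^0_t(v)\succeq v$ for all $t$, contradicting (4).

For $\eta>0$ put $\rho_\eta(\xi)=(1+\eta|\xi|)^{-1}$. Then

$$1-e^{-\langle u,\xi\rangle}\ge\rho_\eta(\xi)\langle u,\xi\rangle\quad\text{and}\quad R_0(u)\succeq A_{\rho_\eta}^\top u\qquad(u\succeq0,\ |u|\le\eta). \tag{5}$$

If $s(A)>0$, then $s(A_{\rho_\eta})>0$ for small $\eta$. By (4) and (5), for large $t_1$ we have $\psi^0_{t_1+t}(I)\succeq e^{tA_{\rho_\eta}^\top}\psi^0_{t_1}(I)$ for all $t\ge0$. The right side is unbounded because $\psi^0_{t_1}(I)\succ0$. This again contradicts (4).

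For the rest of Section 3 we assume conditions 1 and 2, and show that (4) is equivalent to condition 3.

### 3.2 A monotone trajectory

Let $G=(-B)^{-1}=\int_0^\infty e^{tB}dt$. The maps $G$ and $G^\top$ preserve $\mathbb S^+$, and for $x\succeq0$ the ranges of $Gx$ and $G^\top x$ contain that of $x$.

For $u_0=\lambda G^\top I\succ0$ we have $R_0(u_0)=-\lambda I+o(\lambda)$ as $\lambda\to\infty$. Fix $\lambda$ with $R_0(u_0)\preceq0$ and put $u_t=\psi_t^0(u_0)$. By comparison and the semiflow property, $u_t$ is nonincreasing, so $R_0(u_t)\preceq0$. With $\rho=\rho_{|u_0|}$, (5) gives

$$A_\rho^\top u_t\preceq0\qquad(t\ge0). \tag{6}$$

Put $\Gamma=\int_0^1e^{tA_\rho}dt$.

### 3.3 The critical classes

**Lemma 3.**

(a) *A subspace $U$ is invariant if and only if $B$ preserves $\mathbb S(U)$ and almost every $\xi$ with $g(\xi)U\ne0$ lies in $\mathbb S(U)$. This is also equivalent to $A_\rho$ preserving $\mathbb S(U)$. In that case $G$ and every $A_\sigma$ preserve $\mathbb S(U)$.*

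(b) *$A_\sigma$ preserves $\mathbb S(U)$ if and only if $A_\sigma^\top$ preserves $\mathbb S(U^\perp)$.*

(c) *Sums of invariant subspaces are invariant. If $U$ is invariant, $w\succeq0$ and $Aw\in\mathbb S(U)$, then $U+\operatorname{ran}w$ is invariant.*

(d) *For $x\succeq0$, the subspaces $\operatorname{ran}\Gamma x\supset\operatorname{ran}x$ and $\ker\Gamma^\top x\subset\ker x$ are invariant.*

*Proof.* (a) If $\sigma>0$ and $A_\sigma$ preserves $\mathbb S(U)$, then

$$0=\langle BP_U,P_{U^\perp}\rangle+\int\sigma(\xi)\langle\xi,P_{U^\perp}\rangle\langle P_U,g(\xi)\rangle\,\bar\mu(d\xi).$$

Both terms are nonnegative, so the integrand vanishes almost everywhere. This is the condition on $\xi$. It implies that $J_\sigma$, and hence $B$, preserves $\mathbb S(U)$. The remaining claims are immediate.

For the other parts, let $y\succeq0$ have range $U$. Every element of $\mathbb S^+(U)$ is dominated by a multiple of $y$. So $A_\sigma$ preserves $\mathbb S(U)$ if and only if

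$$\langle e^{tA_\sigma}y,P_{U^\perp}\rangle=0\quad\text{for all }t\ge0 .$$

The same test applies to $A_\sigma^\top$. Taking $y=P_U$ gives (b).

For (c), apply the test to $P_U+P_{U'}$ and to $P_U+w$, noting that $e^{tA}w-w\in\mathbb S(U)$.

For (d), let $U=\operatorname{ran}\Gamma x$. Then $\langle e^{tA_\rho}x,P_{U^\perp}\rangle$ vanishes on $[0,1]$, and by analyticity for all $t$. So the test holds with $y=\Gamma x$. The same argument for $\Gamma^\top$, combined with (b), gives the second claim. ∎

Applying Lemma 3(a) to $U_{j-1}$ and $U_j$ gives, for almost every $\xi$,

$$\xi\in K_j\ \Rightarrow\ g(\xi)U_{j-1}=0,\qquad\quad g(\xi)U_j\ne0\ \Rightarrow\ \xi\in K_j\cup\mathbb S(U_{j-1}). \tag{7}$$

In particular, $\langle x,g(\xi)\rangle=\langle P_jxP_j,g(\xi)\rangle$ for $x\in\mathbb S(U_j)$ and almost every $\xi\in K_j$.

Let $K_\circ$ be the complement of the union of the critical classes.

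**Lemma 4.** *We have $s(A_{K_\circ})<0$. For critical $i,j$ the following hold.*

(a) *$Z_j\cap U_j=U_{j-1}$. Hence $\langle v_j,\xi\rangle\asymp\langle P_j,\xi\rangle$ on $\mathbb S^+(U_j)$, and $j\to i$ implies $i<j$.*

(b) *There is $w_j\in\mathbb S^+(U_j)$ with $A_{K_j}w_j=0$, $Aw_j\in\mathbb S^+(U_{j-1})$ and $P_jw_jP_j\succeq cP_j$.*

(c) *$\langle v_i,Aw_j\rangle>0$ if and only if $j\to i$.*

*Proof.* We know that $s(A_{K_\circ})\le s(A)\le0$. Suppose that $s(A_{K_\circ})=0$. Then $x=GJ_{K_\circ}x$ for some nonzero $x\succeq0$. Take the least $j$ with $x\in\mathbb S(U_j)$, and put $x'=GJ_{K_\circ\cap K_j}x$.

By (7), $x-x'\in\mathbb S(U_{j-1})$, so $x'\ne0$. Thus $j$ is not critical and $K_j\subset K_\circ$. By (7) again, $J_{K_j}(x-x')=0$. Hence $A_{K_j}x'=0$, so $j$ is critical. This is a contradiction.

(a) By (7), $U_{j-1}\subset Z_j$. The subspace $Z_j\cap U_j$ is invariant, and it differs from $U_j$ because $\bar\mu(K_j)>0$. Maximality of the chain gives the equality. So $v_j$ annihilates $U_{j-1}$ and its quadratic form is positive definite on $\operatorname{ran}P_j$, which gives the comparison. If $i>j$, then $U_j\subset Z_i$, so $j\not\to i$.

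(b) Let $w_j\succeq0$ be a Perron eigenvector of $A_{K_j}$. Define

$$n_j(d\xi)=\langle w_j,\mu(d\xi)\rangle,\qquad x_j=\int_{K_j}\xi\,n_j(d\xi).$$

Then $w_j=Gx_j\in\mathbb S^+(U_j)$. By (7), $Aw_j=\int_{K_j^c}\xi\,n_j(d\xi)\in\mathbb S^+(U_{j-1})$.

Also $w_j\notin\mathbb S(U_{j-1})$, since otherwise $x_j=0$. By Lemma 3(c) and maximality, $U_{j-1}+\operatorname{ran}w_j=U_j$. This gives $P_jw_jP_j\succeq cP_j$. In particular, $n_j\asymp\langle P_j,\mu\rangle$ as measures on $K_j$.

(c) For $i\ge j$ both statements are false. Let $i<j$. Then $j\not\to i$ means $x_j\in\mathbb S(Z_i)$, or equivalently $w_j\in\mathbb S(Z_i)$. This implies $Aw_j\in\mathbb S(Z_i)$, that is, $\langle v_i,Aw_j\rangle=0$.

Conversely, suppose that $Aw_j\in\mathbb S(Z_i)$. Then $Z_i+\operatorname{ran}w_j$ is invariant. Since $\langle v_i,\xi\rangle>0$ on $K_i\subset K_j^c$, we also have $n_j(K_i)=0$. So $g(\xi)$ annihilates $\operatorname{ran}w_j$ for almost every $\xi\in K_i$. By the definition of $Z_i$, we get $w_j\in\mathbb S(Z_i)$. ∎

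### 3.4 Reduction to scalar inequalities

For critical $j$ define

$$y_j(t)=\langle w_j,u_t\rangle,\qquad Y_j=\sum_{i:\,j\to i}y_i .$$

Each $y_j$ is positive and nonincreasing. Since $Bw_j=-x_j$,

$$y_j'=-D_j+S_j,\qquad D_j=\int_{K_j}\ell(\langle u_t,\xi\rangle)\,n_j(d\xi),\qquad S_j=\int_{K_j^c}(1-e^{-\langle u_t,\xi\rangle})\,n_j(d\xi).$$

Because $\ell(z)\asymp\min(z,z^2)$, we have $\ell(Cz)\asymp\ell(z)$ and $\ell(z+z')\le C(\ell(z)+\ell(z'))$. By dominated convergence,

$$\Phi(r):=\int\ell(r|\xi|)\,\bar\mu(d\xi)=o(r)\qquad(r\to0).$$

Fix $\beta>0$ with $\|e^{tA_{K_\circ}}\|\le Ce^{-\beta t}$.

**Lemma 5.** *For all $t\ge0$, with sums over the critical indices,*

$$c\sum_jy_j(t)v_j\ \preceq\ u_t\ \preceq\ C\Big(e^{-\beta t}I+\sum_jy_j(t)v_j\Big).$$

*Proof. Lower bound.* Write $u=u_t$. By (6), $u\succeq\Gamma^\top u$ and $u\succeq G^\top J_\rho^\top u$. With $T=G\Gamma$ it follows that

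$$u\succeq T^\top J_\rho^\top u. \tag{8}$$

Fix a critical $j$. We claim that

$$P_j(Tx)P_j\succeq c\,\langle P_j,x\rangle P_j\qquad(x\in\mathbb S^+(U_j)).$$

Let $p$ be a unit vector in $\operatorname{ran}P_j$. The matrix $T^\top(pp^\top)\succeq0$ annihilates $U_{j-1}$, because $T$ preserves $\mathbb S(U_{j-1})$. So $p^\top(Tx)p$ depends only on $P_jxP_j$.

If $x=P_jxP_j\ne0$, then Lemma 3 and maximality give $U_{j-1}+\operatorname{ran}\Gamma x=U_j$. Since $\operatorname{ran}Tx\supset\operatorname{ran}\Gamma x$, we get $p^\top(Tx)p>0$. Compactness proves the claim.

By (8) and the claim, for $x\in\mathbb S^+(U_j)$,

$$\langle u,x\rangle\ge\langle u,J_\rho Tx\rangle\ge c\langle P_j,x\rangle\Big\langle u,\int_{K_j}\rho(\xi)\,\xi\,\langle P_j,\mu(d\xi)\rangle\Big\rangle\ge c\langle P_j,x\rangle\langle u,x_j\rangle .$$

The last step holds because the integral has the same range as $x_j$.

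The range of $w_j=Gx_j$ lies in the invariant subspace $\operatorname{ran}\Gamma x_j$. Hence $y_j\le C\langle u,\Gamma x_j\rangle\le C\langle u,x_j\rangle$. Thus $\langle u,\xi\rangle\ge cy_j\langle P_j,\xi\rangle$ on $K_j$. Inserting this in (8) gives

$$u\succeq cy_j\,T^\top a_j,\qquad a_j=\int_{K_j}\rho(\xi)\langle P_j,\xi\rangle\,\mu(d\xi).$$

By Lemma 3(d), $\ker T^\top a_j$ is invariant and contained in $\ker a_j$, so it lies in $Z_j$. Therefore $T^\top a_j\succeq cv_j$. Averaging over $j$ gives the lower bound.

*Upper bound.* For almost every $\xi\in K_j$ we have $\operatorname{ran}\xi\subset\operatorname{ran}x_j\subset\operatorname{ran}w_j$, so $\langle u_t,\xi\rangle\le C|\xi|\,y_j$. Hence $0\le-y_j'\le D_j\le C\Phi(y_j)$.

So either $y_j$ has a positive limit or $y_j'/y_j\to0$. In both cases, for every $\varepsilon>0$,

$$y_j(s)\le C_\varepsilon e^{\varepsilon(t-s)}y_j(t)\qquad(0\le s\le t). \tag{9}$$

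Since $\int_{K_j}|\xi|\,\mu(d\xi)\preceq Cv_j$, we also have

$$u_t'\preceq A^\top u_t\preceq A_{K_\circ}^\top u_t+C\sum_jy_j(t)v_j .$$

By Lemma 3(a,b), $e^{tA_{K_\circ}^\top}v_j\preceq Ce^{-\beta t}v_j$. Variation of constants and (9) with $\varepsilon=\beta/2$ give the upper bound. ∎

**Lemma 6.** *We have $u_t\to0$. For critical $j$ and all large $t$,*

$$Y_j\le C\Psi_j(y_j),\qquad c\Psi_j(y_j)-CY_j\le-y_j'\le C\Psi_j(y_j). \tag{10}$$

*Proof.* By (5),

$$\int_{K_j^c}\rho(\xi)\langle u_t,\xi\rangle\,n_j(d\xi)\le S_j\le\langle u_t,Aw_j\rangle .$$

Lemmas 4(c) and 5 therefore give

$$cY_j\le S_j\le C(Y_j+e^{-\beta t}).$$

By Lemmas 4(a) and 5, almost every $\xi\in K_j$ satisfies

$$cy_j\langle P_j,\xi\rangle\le\langle u_t,\xi\rangle\le Cy_j\langle P_j,\xi\rangle+C(Y_j+e^{-\beta t})|\xi| .$$

Hence

$$c\Psi_j(y_j)\le D_j\le C\Psi_j(y_j)+C\Phi(Y_j+e^{-\beta t}).$$

Suppose inductively that $y_i\to0$ for all critical $i<j$. Then $S_j\to0$, and $y_j'\le-c\Psi_j(y_j)+S_j$ forces $y_j\to0$. By Lemma 5, $u_t\to0$.

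Since $\Psi_j(r)\ge cr^2$ near $0$, (9) with $s=0$ gives $e^{-\beta t}=o(\Psi_j(y_j))$. Since $y_j'\le0$,

$$cY_j\le S_j\le D_j\le C\Psi_j(y_j)+o(Y_j+e^{-\beta t}).$$

This yields $Y_j\le C\Psi_j(y_j)$ and then $D_j\le C\Psi_j(y_j)$. The bounds on $-y_j'=D_j-S_j$ follow. ∎

### 3.5 The chain test

**Lemma 7.** *Let $f:[0,\infty)\to[0,\infty)$ be continuous, concave and nondecreasing, with $f(0)=0$. For critical $j$, the integral $\int_0^\infty f(y_j)\,dt$ is finite if and only if*

$$\int_0^1\frac{f(r)}{\Psi_j(r)}\,dr<\infty\qquad\text{and}\qquad\int_0^\infty f\big(\Psi_j^{-1}(y_i)\big)\,dt<\infty\ \text{ whenever }j\to i.$$

*Proof.* By the substitution $r=y_j(t)$, the first condition says that

$$Q=\frac{f(y_j)\,(-y_j')}{\Psi_j(y_j)}$$

is integrable in $t$. By concavity, $f(\lambda r)\le\lambda f(r)$ and $\Psi_j^{-1}(\lambda r)\le\lambda\Psi_j^{-1}(r)$ for $\lambda\ge1$.

For large $t$, (10) gives $Q\le Cf(y_j)$, and $f(\Psi_j^{-1}(y_i))\le Cf(y_j)$ whenever $j\to i$. This proves necessity.

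Conversely, (10) shows that at each large time either $-y_j'\ge\frac c2\Psi_j(y_j)$, or $\Psi_j(y_j)\le Cy_i$ for some $i$ with $j\to i$. In both cases

$$f(y_j)\le CQ+C\sum_{i:\,j\to i}f\big(\Psi_j^{-1}(y_i)\big).$$

This proves sufficiency. ∎

By Lemma 5 and the properties of $F$,

$$c\sum_jF_j(y_j(t))\le F(u_t)\le CF(e^{-\beta t}I)+C\sum_jF_j(y_j(t)).$$

The term $F(e^{-\beta t}I)$ is integrable by (L) and (3). Since $u_t\to0$, Lemma 2 shows that the process is ergodic exactly when every $F_j(y_j)$ is integrable.

The functions $F_j$ satisfy the hypotheses of Lemma 7, and these hypotheses are preserved by $f\mapsto f\circ\Psi_j^{-1}$. Apply the lemma repeatedly. The indices decrease, so the recursion terminates, and it produces exactly the integrals in condition 3. This proves Theorem 1. ∎

## 4. Two analytic lemmas

When $\alpha\ne0$, the factor $e^{-\langle x,\psi_t\rangle}$ need not be the Laplace transform of a measure. This is what blocks the convolution argument of [FJKR]. We instead bound $\psi_t$ at complex arguments and use the whole family $p_t(sx,\cdot)$, $s\ge0$.

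Let $\mathbb T=\{z\in\mathbb S+i\mathbb S:\operatorname{Re}z\succ0\}$. Extend $\langle\cdot,\cdot\rangle$ bilinearly, and keep $|z|$ for the Frobenius norm. For a finite signed measure on $\mathbb S^+$ write $\hat\nu(z)=\int e^{-\langle z,\xi\rangle}\nu(d\xi)$.

**Lemma 8.** *For every $\alpha$, the map $\psi_t$ extends holomorphically to $\mathbb T$, with*

$$\hat p_t(x,z)=\hat p_t(0,z)\,e^{-\langle x,\psi_t(z)\rangle},\qquad\operatorname{Re}\psi_t(z)\succeq\psi_t(\operatorname{Re}z).$$

*For $x\succeq0$, $a>0$ and $\operatorname{Re}z\succeq0$,*

$$|\langle x,\psi_t(aI+z)\rangle|\le3\,(1+2|z|/a)^2\,\langle x,\psi_t(aI)\rangle. \tag{11}$$

*If $\alpha$ is invertible, then $\psi_1$ is bounded on $\mathbb T$.*

*Proof. Extension.* Let $h_x=\hat p_t(x,\cdot)/\hat p_t(0,\cdot)$, defined off the zeros of the denominator. By (1) and the identity theorem, $h_x^n\,\hat p_t(0,\cdot)=\hat p_t(nx,\cdot)$ for all $n\ge1$. Also

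$$|\hat p_t(nx,z)|\le e^{-n\langle x,\psi_t(\operatorname{Re}z)\rangle}.$$

Taking $n$-th roots and letting $n\to\infty$ gives $|h_x(z)|\le e^{-\langle x,\psi_t(\operatorname{Re}z)\rangle}$. By Riemann's extension theorem, $h_x$ is holomorphic on $\mathbb T$.

Since $h_x=(h_{x/n})^n$ for every $n$, a zero of $h_x$ would have infinite order. So $h_x$ has no zeros. As $\mathbb T$ is convex, $h_x=e^{-\chi_x}$, where $\chi_x$ is holomorphic and equals $\langle x,\psi_t\rangle$ at real points. By the identity theorem, $\chi_x$ is linear in $x$. This defines the extension and proves the first two assertions.

*Proof of (11).* For $x\ne0$, the function $\chi_x$ maps $\mathbb T$ into the open right half-plane. Give the half-plane the hyperbolic metric $|dw|/\operatorname{Re}w$, for which $\log|w|$ is $1$-Lipschitz. Put $\Lambda=a+2|z|$ and consider the points

$$aI,\qquad\Lambda I,\qquad\Lambda I+z,\qquad aI+z.$$

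Apply the Schwarz–Pick lemma to $\chi_x(\zeta I)$ on $\operatorname{Re}\zeta>0$, to $\chi_x(\Lambda I+\zeta z)$ on $|\zeta|<2$, and to $\chi_x(\zeta I+z)$ on $\operatorname{Re}\zeta>0$. The hyperbolic distances between the images of consecutive points are at most $\log(\Lambda/a)$, $\log3$ and $\log(\Lambda/a)$. Adding these gives (11).

*Invertible $\alpha$.* By [M, Theorem 4.1], the Riccati equation then has a global solution in $\mathbb T$ from every $z\in\mathbb T$. This solution is holomorphic in $z$, so it equals our extension. We strengthen the norm estimate in that proof.

Write $\omega=\alpha^{1/2}\psi_t(z)\alpha^{1/2}=\omega_1+i\omega_2$, where $\omega_1\succ0$. Then $\omega'=-2\omega^2+O(|\omega|)$, uniformly in $z$. Moreover,

$$\operatorname{Re}\operatorname{tr}(\bar\omega\omega^2)=\operatorname{tr}\omega_1^3+\operatorname{tr}(\omega_1\omega_2^2)\ge d^{-1/2}|\omega_1|^3 .$$

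Put $c_0=1/(16\sqrt d)$, $V=|\omega|-c_0\operatorname{tr}\omega_1$ and $r=|\omega_1|/|\omega|\in[0,1]$. Then $V\asymp|\omega|$ and

$$V'\le-2|\omega|^2\big[d^{-1/2}r^3+c_0(1-2r^2)\big]+C|\omega| .$$

The bracket is at least $c_0/2$, as one sees by treating $r\le1/2$ and $r\ge1/2$ separately. Hence $V'\le-cV^2+CV$, which bounds $V(1)$ independently of $V(0)$. ∎

The next lemma turns such bounds into transport estimates. Its last step is the dyadic argument behind Marchaud's inequality in approximation theory.

**Lemma 9.** *Let $1<q\le2$, $0<\theta<1/q$ and $M\ge1$. Let $(\nu_s)_{s\ge0}$ be probability measures on $\mathbb S^+$ with $\hat\nu_s=\hat\nu_0e^{-s\chi}$ on $\mathbb T$, where $\operatorname{Re}\chi\ge0$. Suppose that, for all $a>0$, $L\ge1$ and $u\in\mathbb S$,*

$$0\le\chi(aI)\le Ma,\qquad\Big|\chi\Big(\frac{I+iu}L\Big)\Big|\le M(1+|u|)^qL^{1-q}.$$

*Then, for every $1$-Lipschitz $f$ with $|f|\le D$ and every $0<h\le1$,*

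$$|\nu_h(f)-\nu_0(f)|\le C\,\Omega(h),\qquad\Omega(h):=h^\theta+\int\min(D,h^\theta\operatorname{tr}\xi)\,\nu_0(d\xi).$$

*The constant $C$ depends only on $d,q,\theta,M$.*

*Proof.* Let $n=\dim\mathbb S$. Choose an integer $N$ with

$$N(1-q\theta)-\theta(n+1)\ge1,\qquad N(q-1)\ge2 .$$

Extend $f$ to $\mathbb S$ with the same bounds and subtract $f(0)$. Then $|f(\xi)|\le\min(2D,|\xi|)$.

We have $\frac12\min(1,z)\le1-e^{-z}\le\min(1,z)$ for $z\ge0$, and $1-\hat\nu_s(aI)\le1-\hat\nu_0(aI)+Mas$. Hence, for $s\le2^N$,

$$\int\min(D,h^\theta\operatorname{tr}\xi)\,\nu_s(d\xi)\le2D\big(1-\hat\nu_s(h^\theta I/D)\big)\le C\,\Omega(h). \tag{12}$$

*Step 1: a difference of high order.* Define

$$\Delta_0(h)=\nu_h(f)-\nu_0(f),\qquad\Delta_k(h)=\Delta_{k-1}(2h)-2^k\Delta_{k-1}(h).$$

Then $\Delta_{N-1}(h)=\tau_h(f)$, where $\tau_h$ is a linear combination of $\nu_0,\nu_h,\nu_{2h},\dots,\nu_{2^{N-1}h}$ with fixed coefficients. The same combination annihilates the functions $1,s,\dots,s^{N-1}$. Taylor's formula for $s\mapsto e^{-s\chi}$ and $\operatorname{Re}\chi\ge0$ therefore give

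$$|\hat\tau_h(z)|\le C|h\chi(z)|^N .$$

*Step 2: $|\tau_h(f)|\le C\Omega(h)$ for $h\le1$.* Take a smooth dyadic partition of unity $(\eta_L)$, $L=1,2,4,\dots$, on $\mathbb S$. Thus $\eta_L$ is supported in $\{|\xi|\le2L\}$, and also in $\{|\xi|\ge L/2\}$ when $L>1$, and $|\nabla^k\eta_L|\le C_kL^{-k}$.

Let $f_L$ be the convolution of $f$ with a standard mollifier of radius $h^\theta L$. Then

$$\Big|f-\sum_L\eta_Lf_L\Big|(\xi)\le h^\theta+4\min(D,h^\theta|\xi|).$$

By (12) and $|\xi|\le\operatorname{tr}\xi$, this error has $|\tau_h|$-integral at most $C\Omega(h)$.

Choose an integer $k$ with $qN+n<k\le qN+n+1$. The function $\xi\mapsto e^{\operatorname{tr}\xi}(\eta_Lf_L)(L\xi)$ is supported in $\{|\xi|\le2\}$ and has $C^k$ norm at most $CLh^{-\theta k}$. Its Fourier transform is therefore bounded by $CLh^{-\theta k}(1+|u|)^{-k}$. Fourier inversion gives

$$|\tau_h(\eta_Lf_L)|\le CLh^{-\theta k}\int_{\mathbb S}(1+|u|)^{-k}\Big|\hat\tau_h\Big(\frac{I+iu}L\Big)\Big|\,du\le Ch^{N-\theta k}L^{1-N(q-1)}\le\frac{Ch}L .$$

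Summing over $L$ completes Step 2.

*Step 3: descent.* By (12) with $h=1$, we have $|\Delta_k|\le C\Omega$ on $[1,2]$ for all $k\le N-1$.

Suppose that $k\ge1$ and $|\Delta_k|\le C\Omega$ on $(0,1]$. Since $\Omega(2h)\le2^\theta\Omega(h)$, the ratio $Q=|\Delta_{k-1}|/\Omega$ satisfies

$$Q(h)\le2^{\theta-1}Q(2h)+C\qquad(0<h\le1).$$

As $2^{\theta-1}<1$, iteration shows that $Q$ is bounded. Descending from $k=N-1$ proves the lemma. ∎

## 5. Proofs of Theorems 2 and 3

For every $\delta'\in(0,\delta)$, Lemma 1 gives

$$\psi_t(aI)\preceq Cae^{-\delta't}I\qquad(a>0,\ t\ge0). \tag{13}$$

Let $\nu$ be $\pi$ or any $p_t(0,\cdot)$. By (3), (13) and concavity of $H$, for all $r,D>0$,

$$\int\min(D,r\operatorname{tr}\xi)\,\nu(d\xi)\le2D\,\phi_\infty(rI/D)\le CD\,H(r/D). \tag{14}$$

### 5.1 Upper bounds for arbitrary $\alpha$

Given $\gamma<\delta/2$, write $\gamma=\theta\delta'$ with $\theta<1/2$ and $\delta'<\delta$. Fix $t\ge0$ and $x\ne0$. Put $h=e^{-\delta't}$, $r=h^\theta=e^{-\gamma t}$ and $\lambda=\operatorname{tr}x$.

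Let $\nu_s$ be the image of $p_t(sx/h,\cdot)$ under $\xi\mapsto\xi/\lambda$. By Lemma 8 and (13), the hypotheses of Lemma 9 hold with

$$\chi(z)=h^{-1}\langle x,\psi_t(z/\lambda)\rangle,\qquad q=2,$$

and with $M$ independent of $t$ and $x$.

Let $f$ be $1$-Lipschitz with $|f|\le D$. Apply Lemma 9 to $\lambda^{-1}f(\lambda\,\cdot)$, and combine the result with (14) and the trivial bound $2D$. This gives

$$|p_t(x,f)-p_t(0,f)|\le C\min(D,r\operatorname{tr}x)+CD\,H(r/D).$$

Integrating against $\pi(dx)$ and using (14) bounds $|\pi(f)-p_t(0,f)|$ by $CD\,H(r/D)$. Therefore

$$|p_t(x,f)-\pi(f)|\le C\big(r|x|+D\,H(r/D)\big), \tag{15}$$

with $C$ independent of $D$. Taking $D=1$ gives the upper bound in Theorem 2.

If $m$ has a first moment, then $D\,H(r/D)\le Cr$. Letting $D\to\infty$ in (14) and (15) shows that $\pi$ and $p_t(x,\cdot)$ have first moments, and that those of $p_t(0,\cdot)$ are bounded in $t$. By truncation, (15) extends to all $1$-Lipschitz $f$, with right side $Cr(1+|x|)$. Kantorovich duality gives (2) for $\gamma<\delta/2$.

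### 5.2 The lower bound in Theorem 2

By Lemma 1, (3) and concavity of $H$,

$$\hat p_t(0,I)-\hat\pi(I)\ge\hat\pi(I)\int_t^\infty F(\psi_s(I))\,ds\ge c\,H(e^{-\kappa t}). \tag{16}$$

The function $e^{-\operatorname{tr}\xi}$ is bounded and Lipschitz on $\mathbb S^+$, so the lower bound follows.

If $\int_{|\xi|>1}|\xi|^p\,m(d\xi)<\infty$ with $0<p\le1$, then $H(r)=O(r^p)$ as $r\to0$, and convergence is exponential. Conversely, exponential convergence from $0$ forces $H(r)=O(r^p)$ for some $p>0$. Since $m(\operatorname{tr}\xi\ge1/r)\le H(r)/\log2$, the moments of $m$ on $\{|\xi|>1\}$ of order less than $p$ are finite. This proves Theorem 2. ∎

### 5.3 Invertible $\alpha$

Given $\gamma<\delta$, write $\gamma=\theta\delta'$ with $\delta'<\delta$ and $\theta<1/q$ for some $q\in(1,2]$. Times $t\le1$ are covered by §5.1, so let $t\ge1$ and $x\ne0$. Put

$$h=e^{-\delta't}\operatorname{tr}x,\qquad\nu_s=p_t(sx/h,\cdot),\qquad\chi=h^{-1}\langle x,\psi_t\rangle .$$

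By (13), $\chi(aI)\le Ca$. Let $z=(I+iu)/L$ with $L\ge1$. By (11), $|\chi(z)|\le C(1+|u|)^2/L$.

By Lemmas 1 and 8, $\operatorname{Re}\psi_1(z)\succeq(c/L)I$ and $|\psi_1(z)|\le C$. Apply (11) to $\psi_{t-1}$ at the point $\psi_1(z)$, with $a=c/L$. Together with (13), this gives $|\chi(z)|\le CL$.

The geometric mean of the two bounds, with weights $q/2$ and $1-q/2$, is

$$|\chi(z)|\le C(1+|u|)^qL^{1-q}.$$

If $h\le1$, Lemma 9 gives $W_1(p_t(x,\cdot),p_t(0,\cdot))\le Ch^\theta$. If $h>1$, this distance is at most the sum of the two first moments, which is at most $Ch$ because $\chi(aI)\le Ca$. In both cases

$$W_1(p_t(x,\cdot),p_t(0,\cdot))\le C(1+|x|)e^{-\gamma t}.$$

Integrating against $\pi(dx)$ and using the triangle inequality proves (2).

### 5.4 Optimality

The means of $p_t(x,\cdot)$ and $p_t(0,\cdot)$ differ by $e^{tA}x$, as follows by differentiating (1) at $u=0$ (compare [FJKR, Theorem 2.2]). For a Perron eigenvector $x$ of $A$, this gives $W_1(p_t(x,\cdot),p_t(0,\cdot))\ge e^{-\delta t}|x|$. So (2) cannot hold with $\gamma>\delta$.

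Now let $\alpha\ne0$ be singular. Choose orthonormal vectors $p,p'$ with $\alpha p=0$ and $\alpha p'=\lambda p'$, where $\lambda>0$. Take $b=d\alpha$, $B=-\mathrm{Id}$ and $m=\mu=0$, so that $\delta=1$.

This Wishart process is the Gram matrix of a matrix Ornstein–Uhlenbeck process [B]. For $x=pp^\top$, the measure $p_t(x,\cdot)$ is the law of $X=Y^\top Y$, where

$$Y=e^{-t/2}pp^\top+\sqrt{1-e^{-t}}\;\Xi\,\alpha^{1/2}$$

and $\Xi$ is a $d\times d$ matrix of independent standard normal variables. Hence

$$p^\top Xp'=e^{-t/2}\sqrt{\lambda(1-e^{-t})}\;p^\top\Xi p' ,$$

whereas $p^\top\xi p'=0$ for $\pi$-almost every $\xi$. The $1$-Lipschitz function $\xi\mapsto|p^\top\xi p'|$ gives

$$W_1(p_t(x,\cdot),\pi)\ge c\,e^{-t/2}\qquad(t\ge1).$$

This completes the proof of Theorem 3. ∎
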